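\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\vol{\operatorname{vol}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\setm{\setminus}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Nowhere-zero flows counted by travelling waves]{Nowhere-Zero Flows on Graphs and Signed Graphs,\\ Counted by Travelling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $k$-flow on a signed graph gives each edge an integer of absolute value less than $k$, so that inflow balances outflow at every node. Beck and Zaslavsky, extending a theorem of Kochol, proved that the number of nowhere-zero $k$-flows is a quasipolynomial of period at most two, whose values at negative integers count flows together with compatible totally cyclic orientations. We give a short, elementary proof of their whole theorem. It assumes no Ehrhart theory and uses no triangulations, generating functions, or oriented matroids. We count all $k$-flows by writing one dilating polytope as a sum of travelling waves and taking differences. The nowhere-zero results then follow by inclusion--exclusion.
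\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{flow} on an oriented graph labels the edges by elements of an abelian group so that, at each node, the incoming labels and the outgoing labels have the same sum. It is \emph{nowhere-zero} if no label is $0$, and it is a \emph{$k$-flow} if the labels are integers of absolute value less than $k$. The same definitions apply to a signed graph, where each end of an edge has its own arrow.

Tutte \cite{Tutte} counted the nowhere-zero flows of a graph in a finite group by a polynomial in the order of the group, and Kochol \cite{Kochol} counted the nowhere-zero $k$-flows by a polynomial in $k$. Beck and Zaslavsky \cite[Theorems 3.1 and 4.5]{BZ} carried Kochol's result to signed graphs, where even and odd $k$ may need different polynomials, and they interpreted the values at $k\le0$. Their theorem appears below as Theorem \ref{T:main}. The earlier proofs known to us, including that of Chen and Stanley for graphs \cite{CS}, form one polytope for each totally cyclic orientation and apply Ehrhart theory \cite{Ehrhart,Macdonald} to each. For signed graphs, \cite{BZ} also draws on Lee's theory of $2$-regular subspaces \cite{Lee}, on duality and enumeration in oriented matroids \cite{LV}, and on a deletion--contraction analysis of group-valued flows.

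Here we make no dissection and quote none of these results. The $k$-flows, with zeros allowed, are the integral points of $(k-\frac12)P$ for a centrally symmetric polytope $P$. Their number, taken with a suitable sign when $k\le0$, is therefore an even or odd function of $k-\frac12$. Two short inductions (Section \ref{method}) and a count of edge ends (Lemma \ref{L:half}) show that this function is one quasipolynomial on all of $\bbZ$. Inclusion--exclusion turns its symmetry into the reciprocity law for nowhere-zero flows. The only thing we take from the literature is the list of circuits of a signed graph, which underlies the definition of a totally cyclic orientation. Borrowed ideas are credited where they occur.

\section{The method of travelling waves}\label{method}

A \emph{wave of velocity $u$} is a function of position $x$ and time $t$ that has the form $g(x-tu)$. The profile $g$ is an arbitrary real-valued function, and its support may be unbounded.

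\subsection{Sums of waves}

\begin{lem}\label{L:mass}
Let $\Lambda$ be a lattice, let $u_1,\dots,u_m\in\Lambda$, and let $g_1,\dots,g_m:\Lambda\to\bbR$. Suppose that
$$
f_n(x):=\sum_{j=1}^m g_j(x-nu_j)
$$
has finite support for each $n\in\bbZ$. Then $M(n):=\sum_{x\in\Lambda}f_n(x)$ is a polynomial function on $\bbZ$.
\end{lem}

\begin{proof}
Use induction on $m$; the case $m=0$ is trivial. The function $f_{n+1}(x+u_m)-f_n(x)$ has finite support and total $M(n+1)-M(n)$. It is a sum of waves with the same velocities $u_j$ and with profiles $g_j(y+u_m-u_j)-g_j(y)$. The last profile is zero. By induction $M(n+1)-M(n)$ is a polynomial, and hence so is $M(n)$.
\end{proof}

\subsection{Dilated polytopes}

Write $\one_Q$ for the indicator function of a set $Q$, and $H$ for that of the positive reals. If $Q$ is an interval $[a,b]$ and $t\ne0$, then away from the endpoints of $tQ$,
$$
(\sgn t)\,\one_{tQ}(x)=H(x-ta)-H(x-tb).
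$$
The sign appears because the two waves pass through each other at time $0$. We apply this observation once in each coordinate.

\begin{lem}\label{L:waves}
Let $Q$ be a $d$-dimensional convex polytope in $\bbR^d$. There are functions $g_w$, one for each vertex $w$ of $Q$, such that for every real $t\neq0$,
\begin{equation}\label{E:waves}
(\sgn t)^d\,\one_{tQ}(x)=\sum_w g_w(x-tw)\qquad\text{for almost all }x.
\end{equation}
\end{lem}

\begin{proof}
For $d=0$ take $g_w=1$. For $d>0$ write $x=(x',x_d)$ and call the last axis vertical. A nonvertical facet $F$ lies in a hyperplane $h_F(x)=c_F$, where $h_F$ is a linear form in which $x_d$ has coefficient $1$. The projection $x\mapsto x'$ maps $F$ bijectively to a polytope $F'\subseteq\bbR^{d-1}$. Put $s_F=1$ if $F$ is a lower facet and $s_F=-1$ if it is an upper facet.

Almost every vertical line that meets $Q$ enters through exactly one lower facet and leaves through exactly one upper facet. Dilation by $t$ preserves these roles if $t>0$ and exchanges them if $t<0$. So, for almost all $x$,
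$$
(\sgn t)\,\one_{tQ}(x)=\sum_F s_F\,\one_{tF'}(x')\,H\big(h_F(x)-tc_F\big).
$$
Multiply by $(\sgn t)^{d-1}$. By induction, $(\sgn t)^{d-1}\one_{tF'}(x')$ equals, almost everywhere, a sum $\sum_w g_{F,w}(x'-tw')$ over the vertices $w$ of $F$. For each such vertex, $h_F(x)-tc_F=h_F(x-tw)$. Thus \eqref{E:waves} holds with
\[
g_w(y):=\sum_{F\ni w}s_F\,g_{F,w}(y')\,H\big(h_F(y)\big).\qedhere
\]
\end{proof}

Lemma \ref{L:waves} is a weak form of the signed decompositions into vertex cones due to Varchenko \cite{Varchenko} and Lawrence \cite{Lawrence}; see \cite{Haase} for nonsimple polytopes and \cite{BV} for moving facets. It is easy to prove because we never need to know the profiles.

The closest elementary treatments of Ehrhart theory are these. Sam \cite{Sam} applies finite differences to a single signed counting function on $\bbZ$, as we shall, but he triangulates and uses M\"obius inversion. Sam and Woods \cite{SW} induct on dimension with signed pyramids, whose overlaps they correct by Euler characteristics. Beck and Sottile \cite{BS} use triangulations and generating functions; from them we borrow the generic shift that keeps lattice points off all boundaries.

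\section{Flows on graphs and signed graphs}\label{flows}

We use the terminology of \cite{BZ}. A \emph{signed graph} $\Sigma$ has a finite node set $V$ and a finite edge set $E$. A \emph{link} or \emph{loop} $e$ has two ends and a sign $\sigma(e)=\pm1$; a \emph{halfedge} has one end, and a \emph{loose edge} has none. A \emph{circle} is a connected $2$-regular subgraph made of links or a loop, and its sign is the product of its edge signs. We call $\Sigma$ \emph{balanced} if it has no halfedge and no negative circle. An ordinary graph is treated as a signed graph whose edges are all positive. Throughout,
$$
p:=\begin{cases}1&\text{if $\Sigma$ is balanced,}\\2&\text{otherwise,}\end{cases}
\qquad\qquad
\xi(\Sigma):=|E|-|V|+b(\Sigma),
$$
where $b$ counts balanced components, disregarding loose edges. In a deletion $\Sigma\setm S$ all nodes are kept.

An \emph{orientation} gives each edge end $\epsilon$ an arrow, into its node ($\eta(\epsilon)=1$) or out of it ($\eta(\epsilon)=-1$), so that $\eta(\epsilon)\eta(\epsilon')=-\sigma(e)$ for the two ends of a link or loop $e$. Every edge has two orientations; for a loose edge this is a convention. Fix one orientation $\eta$. For an abelian group $A$, an \emph{$A$-flow} is a map $x:E\to A$ such that
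\begin{equation}\label{E:flow}
\sum_{\epsilon\text{ at }v}\eta(\epsilon)\,x(e(\epsilon))=0\qquad\text{for each }v\in V,
\end{equation}
where $e(\epsilon)$ is the edge of $\epsilon$. The left side is the \emph{inflow} at $v$. Reversing an edge negates its flow value. We therefore identify orientations with sign vectors $\tau\in\{\pm1\}^E$, and we call $\tau$ \emph{compatible} with a real flow $x$ if $\tau(e)x(e)\ge0$ for all $e$. The flows on $\Sigma\setm S$ are identified with the flows on $\Sigma$ that vanish on $S$.

Let $Z$ be the space of real flows and $\Lambda:=Z\cap\bbZ^E$, a lattice of full rank in $Z$. A real combination of the equations \eqref{E:flow}, with coefficients $a(v)$, vanishes exactly when $a(u)=\sigma(e)a(v)$ for each link or loop $e=uv$ and $a(v)=0$ at each halfedge. These conditions leave one free parameter in each balanced component and none in the others. The system therefore has rank $|V|-b(\Sigma)$, and
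$$
\dim Z=\xi(\Sigma).
$$
Applied to subgraphs, the same calculation shows that the column matroid of \eqref{E:flow} is the \emph{bias matroid} $G(\Sigma)$, whose rank function is $|V|-b$. Its \emph{coloops} are the edges on which every real flow vanishes, and its \emph{circuits} are the minimal supports of nonzero real flows.

By \cite[Theorem 5.1]{SG}, the circuits are the loose edges, the positive circles, and the \emph{handcuffs}. A handcuff consists of two negative circles that either share exactly one node or are disjoint and joined by a minimal path; either circle may be replaced by a halfedge. In a given orientation, a \emph{cycle} is a circuit that has an incoming and an outgoing arrow at each of its nodes. The orientation is \emph{totally cyclic} if its cycles cover $E$.

We shall twice use the following observation.
\begin{enumerate}
\item[$(*)$] If values $x(e)$ on a circle have inflow $0$ at all its nodes except possibly $v$, then they agree up to sign. Their inflow at $v$ is $0$ if the circle is positive and $\pm2x(e)$ if it is negative.
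\end{enumerate}
Indeed, an edge $e$ that takes an amount $a$ out of one node delivers $\sigma(e)a$ to the next. So the amount that returns to $v$ is the amount that left it times the sign of the circle.

\subsection{Half integrality and group-valued flows}

One lemma controls both the period and the number of flows in a group of odd order. Its second assertion is known \cite{Lee,BZ}, and the proof is the count of edge ends that is familiar from fractional matchings.

\begin{lem}\label{L:half}
Let $B$ be independent in $G(\Sigma)$. If an $A$-flow $x$ vanishes outside $B$, then $px=0$. If a real flow $x$ is integral outside $B$, then $px\in\Lambda$.
\end{lem}

\begin{proof}
Let $S\subseteq B$ be the support of the $A$-flow, and let $U$ be the set of nodes it meets. Independence gives $|S|\le|U|$. By \eqref{E:flow}, each node of $U$ holds at least two ends of edges in $S$, while each edge has at most two ends. Hence equality holds throughout, and $S$ is a union of disjoint circles. All of them are negative, since $S$ contains no circuit. Thus $2x=0$ by $(*)$, and $S$ is empty if $\Sigma$ is balanced. For the second assertion, reduce $x$ modulo $1$ and take $A=\bbR/\bbZ$.
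\end{proof}

Define the \emph{modular flow polynomial} by
\begin{equation}\label{E:modular}
\bar\phi_\Sigma(k):=\sum_{S\subseteq E}(-1)^{|S|}k^{\xi(\Sigma\setm S)}.
\end{equation}
The next statement shows that this is the polynomial of that name in \cite[Theorem 4.1]{BZ}. (For groups of even order see \cite{DRS}.)

\begin{cor}\label{C:modular}
If $|A|$ is odd, then $\Sigma$ has $\bar\phi_\Sigma(|A|)$ nowhere-zero $A$-flows.
\end{cor}

\begin{proof}
Doubling is a bijection of $A$. Let $B$ be a basis of $G(\Sigma)$. By Lemma \ref{L:half}, an $A$-flow is determined by its values outside $B$. For $e\notin B$, let $c_e$ be the real flow that is $1$ on $e$ and $0$ elsewhere outside $B$. Then $2c_e$ is integral, and for any $a_e\in A$ the $A$-flow $\sum_{e\notin B}(2c_e)a_e$ takes the value $2a_e$ on $e$. So the values outside $B$ are arbitrary, and there are $|A|^{\xi(\Sigma)}$ flows in all. Apply this to every $\Sigma\setm S$ and use inclusion--exclusion.
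\end{proof}

\subsection{Integral $k$-flows}

For $k\ge1$, let $\phi^0_\Sigma(k)$ count the $k$-flows on $\Sigma$ and let $\phi_\Sigma(k)$ count those that are nowhere zero. Put
$$
P:=Z\cap[-1,1]^E.
$$
This polytope has full dimension in $Z$. Its volume $\vol P$ is normalized so that a fundamental domain of $\Lambda$ has volume $1$.

A \emph{quasipolynomial of period dividing $p$} is a function on $\bbZ$ that agrees with a polynomial on each residue class modulo $p$. It is determined by its values at positive integers, so we use the same symbol for a counting function and its quasipolynomial extension.

\begin{thm}[Beck and Zaslavsky \cite{BZ}; part (a) for graphs, Kochol \cite{Kochol}]\label{T:main}
Let $\Sigma$ be a signed graph and let $\xi=\xi(\Sigma)$.
\begin{enumerate}
\item[(a)] The function $\phi_\Sigma$ is a quasipolynomial of period $1$ or $2$, and a polynomial if $\Sigma$ is balanced. It vanishes identically if $G(\Sigma)$ has a coloop. Otherwise its leading term is $(\vol P)k^\xi$.

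\item[(b)] For $k\ge0$, the number $(-1)^\xi\phi_\Sigma(-k)$ counts the pairs consisting of a $(k+1)$-flow and a compatible totally cyclic orientation.

\item[(c)] The number of totally cyclic orientations is $(-1)^\xi\phi_\Sigma(0)=(-1)^\xi\bar\phi_\Sigma(-1)$.

\item[(d)] The function $\phi^0_\Sigma$ is a quasipolynomial of period $1$ or $2$, and a polynomial if $\Sigma$ is balanced. It has leading term $(\vol P)k^\xi$ and constant term $\phi^0_\Sigma(0)=(-1)^\xi$, and
\begin{equation}\label{E:symmetry}
\phi^0_\Sigma(k)=(-1)^\xi\phi^0_\Sigma(1-k).
\end{equation}
\end{enumerate}
\end{thm}

We have corrected two slips in the wording of \cite{BZ}. The first factor $(-1)^\xi$ in (c) is omitted there, although (b) requires it; see Example \ref{X:small}. Also, the leading terms of $\phi_\Sigma$ and $\phi^0_\Sigma$ agree only when there is no coloop. For an ordinary graph, the coloops are the isthmi and the cycles are the directed circles, so the theorem includes \cite[Theorem 3.1]{BZ}.

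We prove (d) first and deduce the rest from it.

\begin{proof}[Proof of (d)]
For every integer $k$, put $t=k-\frac12$ and
$$
q(k):=(\sgn t)^\xi\,\#(\Lambda\cap tP).
$$
Then $q(k)=\phi^0_\Sigma(k)$ for $k\ge1$. Replacing $k$ by $1-k$ negates $t$, and $P=-P$, so $q(k)=(-1)^\xi q(1-k)$. In particular $q(0)=(-1)^\xi q(1)=(-1)^\xi$. By Riemann sums, $q(k)/k^\xi\to\vol P$ as $k\to\infty$. It remains only to show that $q$ is a polynomial on each residue class modulo $p$.

Let $w$ be a vertex of $P$. The edges with $|w(e)|<1$ form an independent set; otherwise they would support a nonzero flow $c$ small enough that $w\pm c\in P$. Hence $pw\in\Lambda$ by Lemma \ref{L:half}.

Apply Lemma \ref{L:waves} to $P$ in $Z$. Avoiding countably many null sets, choose $z\in Z$ with all $|z(e)|<\frac12$ such that \eqref{E:waves} holds at $x+z$ for all $x\in\Lambda$ and all $t\in\frac12+\bbZ$. An integer differs from $\pm t$ by at least $\frac12$, so $x\in tP$ if and only if $x+z\in tP$. Fix $t_0\in\frac12+\bbZ$. For $t=t_0+pn$ with $n\in\bbZ$, we obtain
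$$
(\sgn t)^\xi\,\one_{tP}(x)=\sum_w g_w\big((x-n\,pw)+z-t_0w\big)\qquad\text{for all }x\in\Lambda.
$$
The left side has finite support, and the right side is a sum of waves in time $n$ with velocities $pw\in\Lambda$. By Lemma \ref{L:mass} the total, $q(t_0+\frac12+pn)$, is a polynomial in $n$.
\end{proof}

\begin{proof}[Proof of (a)]
For $k\ge1$, inclusion--exclusion gives
\begin{equation}\label{E:sieve}
\phi_\Sigma(k)=\sum_{S\subseteq E}(-1)^{|S|}\phi^0_{\Sigma\setm S}(k).
\end{equation}
Deletion preserves balance, so by (d) the right side is a quasipolynomial of period dividing $p$. It extends $\phi_\Sigma$ to all integers. If there is a coloop, no flow is nowhere zero. If there is none, then $\xi(\Sigma\setm S)<\xi$ for every nonempty $S$, and the leading term is that of $\phi^0_\Sigma$.
\end{proof}

\subsection{Reciprocity reduces to symmetry}

Beck and Zaslavsky obtain M\"obius-function forms of \eqref{E:sieve} as a final application of their theory \cite[Section 4.4]{BZ}. We go in the opposite direction, substituting \eqref{E:symmetry} into \eqref{E:sieve}. To read the result we need two classical facts, which we prove directly. For the first, see \cite{GZ,OSG}. The second is the region count of Winder \cite{Winder} and Zaslavsky \cite{FUTA}, with its usual proof.

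\begin{lem}\label{L:cyclic}
An orientation is totally cyclic if and only if, expressed in that orientation, some real flow is positive on every edge.
\end{lem}

\begin{proof}
Every cycle carries a positive flow. On a loose edge or a positive circle, use the value $1$. On a handcuff, put $1$ on the circles and $2$ on the remaining edges. By $(*)$, each circle contributes $\pm2$ at its node of attachment, so its two arrows there agree and it acts like a halfedge. Each node of the joining path (possibly a single node) then receives two contributions $\pm2$, and they are opposite by the definition of a cycle. If the cycles cover $E$, the sum of their flows is positive everywhere.

Conversely, suppose there is a positive flow, and let $e\in E$. Among the real flows $y\ge0$ with $y(e)>0$, take one of minimal support. If $\supp y$ is not a circuit, the flows supported within it form a space of dimension at least $2$. One of them, $c$, has $c(e)=0$ and some negative value. Increasing $s$ from $0$ until $y+sc$ acquires a new zero contradicts minimality. So $\supp y$ is a circuit through $e$, and \eqref{E:flow} makes it a cycle.
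\end{proof}

\begin{lem}\label{L:count}
Let $x$ be a real flow and let $X$ be the set of edges on which it vanishes. The number of totally cyclic orientations compatible with $x$ is
\begin{equation}\label{E:count}
(-1)^{\xi(\Sigma)}\sum_{S\subseteq X}(-1)^{|S|+\xi(\Sigma\setm S)}.
\end{equation}
\end{lem}

\begin{proof}
Let $N_\Sigma(X)$ be the number of vectors in $\{\pm1\}^X$ that occur as the signs on $X$ of a real flow $y$. Adding a large multiple of $x$ to $y$ keeps these signs and gives $y$ the signs of $x$ outside $X$. By Lemma \ref{L:cyclic}, the number we want is therefore $N_\Sigma(X)$.

We show that $N_\Sigma(X)$ equals \eqref{E:count} for all $\Sigma$ and all $X\subseteq E$, by induction on $|X|$. Both are $1$ if $X$ is empty. Otherwise take $e\in X$. If $e$ is a coloop, both are $0$, since the terms for $S\not\ni e$ and $S\cup\{e\}$ cancel. If not, the flows on $\Sigma\setm e$ form a hyperplane of $Z$. A sign vector that occurs on $X\setm e$ defines a nonempty open convex subset of $Z$. It extends to $e$ in two ways if that subset meets the hyperplane, and in one way otherwise. Hence
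$$
N_\Sigma(X)=N_\Sigma(X\setm e)+N_{\Sigma\setm e}(X\setm e).
$$
Since $\xi(\Sigma\setm e)=\xi(\Sigma)-1$, splitting \eqref{E:count} according as $e\notin S$ or $e\in S$ gives the same recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b) and (c)]
Let $k\ge0$. By \eqref{E:sieve} and \eqref{E:symmetry},
\begin{align*}
\phi_\Sigma(-k)
&=\sum_{S\subseteq E}(-1)^{|S|+\xi(\Sigma\setm S)}\,\phi^0_{\Sigma\setm S}(k+1)\\
&=\sum_x\ \sum_{S\subseteq E\setm\supp x}(-1)^{|S|+\xi(\Sigma\setm S)},
\end{align*}
where $x$ runs over the $(k+1)$-flows on $\Sigma$. Lemma \ref{L:count} now gives (b).

When $k=0$ the only such flow is zero, and every orientation is compatible with it. The first line then reads $\phi_\Sigma(0)=\bar\phi_\Sigma(-1)$, by \eqref{E:modular}. This proves (c).
\end{proof}

\begin{exam}\label{X:small}
Take one node with a halfedge $e$ and a negative loop $f$, all arrows pointing inward. The flow equation is $x(e)+2x(f)=0$, so $\xi=1$ and $P$ has vertices $\pm(1,-\frac12)$. The two waves return to the lattice every second step. Accordingly, $\phi^0_\Sigma(k)$ is $k$ for odd $k$ and $k-1$ for even $k$, and \eqref{E:sieve} gives $\phi_\Sigma=\phi^0_\Sigma-1$.

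Thus $-\phi_\Sigma(0)=2$, the number of totally cyclic orientations. Also $-\phi_\Sigma(-2)=4$: among the $3$-flows, zero is compatible with both of these orientations, and each of $\pm(2,-1)$ is compatible with one.
\end{exam}

\end{document}
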